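\documentclass[11pt,a4paper]{article}
\usepackage{times}
\usepackage{mathtools,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Pin}{\Psi_{\rm i}}
\newcommand{\Pe}{\Psi_{\rm e}}
\newcommand{\EE}{\mathbb{E}}
\newtheorem{result}{Result}

\begin{document}

\title{Collapse and Born's Rule from a\\ Future-Input Dependent Path Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-1.5cm}

\begin{abstract}
We construct a path integral over Hilbert space whose optimal final state reproduces quantum mechanics including measurements. It contains a quantumness term for each device, which involves only that device and its own white noise. The noise is independent of the state and of the settings. In the macroscopic limit we obtain collapse and Born's rule exactly, for any finite number of distant or consecutive measurements. The detectors must share a record from their common past, and we show that the record we use is nearly the smallest possible. For detectors that share an unstructured record, we bound the deviation from Born's rule and compute its leading term.
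\end{abstract}

\section{Introduction}

A path integral is normally used to calculate the amplitude for a given final state. Donadi and Hossenfelder \cite{DH} proposed to let it choose the final state. They sum over paths in Hilbert space and maximize the modulus of the result. For a time-independent Hamiltonian with discrete spectrum, they showed that this gives the Schr\"odinger evolution. They also suggested that a penalty on ``quantumness'' might produce a local, future-input dependent \cite{WA} collapse, but did not evaluate such an integral or derive probabilities from it.

In this paper we carry out that proposal. We restrict the sum to normalized paths, double the action, and add a fluctuating measure of coherence for each device. The integral then reduces to a linear equation on two copies of the Hilbert space, which can be solved in the macroscopic limit. Without devices, the optimal state is the Schr\"odinger state, for any spectrum and also for time-dependent Hamiltonians. With devices, it is one collapsed state, which occurs with its Born probability.

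This goes beyond earlier work in three respects. First, collapse is the result of a maximization over all states. The toy model \cite{toy} assumes that the evolution ends in a detector eigenstate, and the recent selection rules of Kadri \cite{Kadri} and Sassoli de Bianchi \cite{Sassoli} choose from a given list of outcomes. Variational principles that disfavor superpositions were proposed by Harrison \cite{Harrison} and Hossenfelder \cite{H25}. The latter work, which is closest to ours in aim, also uses a doubled state, there representing matter and geometry.

Second, we derive the distribution of the variables that select the outcome. It is well known that a race between exponential random variables gives Born's rule; in quantum mechanics the idea goes back to Wiener and Siegel \cite{WS}. In \cite{H25,Sassoli} these variables are postulated, and \cite{H25} leaves their derivation as an open problem. In \cite{Kadri} they come from a random final boundary, and the dynamical implementation tested there is approximate. Here they are generated by white noise in the exponent. Unlike in the linear form of continuous collapse models \cite{GPR}, the distribution of the noise is not reweighted with the state.

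Third, the races in \cite{H25,Kadri,Sassoli} attach one variable to each \emph{joint} outcome of all detectors, whereas no term in our quantumness involves more than one device. The obvious local version of a race, in which each detector draws its own variables, gives wrong statistics. This is known in machine learning \cite{PY,HMJ} and was seen numerically for a Bell test in \cite{Kadri}. We show that a shared record removes the obstacle, and we determine how large the record has to be.

\section{The Sum over States}
\label{sum}

Let $\mathcal H$ be a separable Hilbert space, and let $H(t)$ generate a strongly continuous unitary propagator $U(t,t')$. We set $\hbar=1$. Following \cite{DH}, we postulate that $|\Pin\rangle$ evolves into the unit vector $|\Pe\rangle$ with the largest $|Z|$, but we take
\begin{equation}\label{Z}
Z(\Pin\to\Pe)=\int_{\|\Phi\|=1}\!D[\Phi]\,\exp\left(2i\int_{t_{\rm i}}^{t_{\rm e}}\!dt\,\langle\Phi|i\partial_t-H|\Phi\rangle-\int_{t_{\rm i}}^{t_{\rm e}}\!dt\,Q(\Phi,t)\right).
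\end{equation}
The paths run from $\Pin$ to $\Pe$, and $Q$ is a sum with one term for each device.

A \emph{device} consists of a register and a flag. The register has finitely many configurations, described by orthogonal projectors $P_j$ that sum to one. The flag has a metastable state $|0\rangle$ and a stable state $|1\rangle$. We write $\Pi_{jf}=P_j\otimes|f\rangle\langle f|$. The device is switched on for a time $\tau$, during which it contributes
\begin{equation}\label{Q}
Q_{\rm dev}=\kappa\Big(1-\sum_{j,f}\langle\Phi|\Pi_{jf}|\Phi\rangle^2\Big)-\sigma\sum_j\dot B_j(t)\,\langle\Phi|\Pi_{j0}|\Phi\rangle^2 ,\qquad \kappa,\sigma>0 .
\end{equation}
The bracket measures quantumness: it is the squared Hilbert--Schmidt distance between $|\Phi\rangle\langle\Phi|$ and its dephased version. The $B_j$ are the hidden variables. They are standard Brownian motions, independent for different $j$ and different devices.

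While the device is on, its flag has the Hamiltonian
\begin{equation}\label{Hflag}
H_{\rm flag}=ig\big(|1\rangle\langle0|-|0\rangle\langle1|\big).
\end{equation}
We call the device \emph{idle} if $g=0$. We call it \emph{driven} if the flag starts in $|0\rangle$ and $g=\pi/(2\tau)$, so that (\ref{Hflag}) alone would turn it to $|1\rangle$. From the moment a device is switched on, the remaining Hamiltonian is assumed to commute with its $P_j$ and not to act on its flag. In other words, records are kept. The \emph{macroscopic limit} is $\kappa,\sigma^2\to\infty$ at fixed $\tau$, with an arbitrary fixed ratio $\kappa/\sigma^2$.

Now consider an experiment with $m$ detectors. Detector $s$ unitarily stores one of $K_s$ outcomes in a pointer. The Schr\"odinger evolution of the system and the pointers ends in
\begin{equation}\label{branches}
\sum_h|\psi_h\rangle ,\qquad h=(h_1,\dots,h_m),\qquad p_h:=\|\psi_h\|^2 .
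\end{equation}
There are $K=\prod_sK_s$ branches, and they are orthogonal because their pointers differ. This covers distant measurements on entangled states, consecutive measurements of non-commuting observables, settings that depend on earlier outcomes, and, with ancillas, generalized measurements.

The detectors also share a \emph{record}. A source in their common past prepares $D^{-1/2}\sum_{n=1}^D|n\rangle$, and the label $n$, or part of it, is unitarily copied and carried to each detector. In the \emph{matched set-up} we take $D=K$ and $n=(n_1,\dots,n_m)$, with $K_s$ values for $n_s$. The source is a driven device with register $n$. Detector $s$ receives $n_s$. By a local unitary it sets its flag to $|1\rangle$ if $h_s=n_s$ and leaves it in $|0\rangle$ otherwise. It then runs as an idle device with register $(h_s,n_s)$. Our main result is the following.

\begin{result}\label{main}
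If $Q=0$, then $|Z|$ is maximal only on the ray of $U(t_{\rm e},t_{\rm i})|\Pin\rangle$. For any experiment (\ref{branches}) in the matched set-up, the ray that maximizes $|Z|$ converges in distribution, in the macroscopic limit, to that of $|\psi_h\rangle\otimes|\chi_h\rangle$, where $h$ has probability $p_h$. Here $|\chi_h\rangle$ is the state in which the record reads $h$ and all flags read $1$.
\end{result}

We prove this in the next section. Four features of the model should be kept in mind:
\begin{enumerate}
\item The maximum is taken over all unit vectors, including superpositions of pointer states. For given noise, the final state is determined.
\item The distribution of the noise does not depend on the state or the settings. The source depends on the experiment only through the numbers $K_s$.
\item Each term (\ref{Q}) depends only on the reduced state and the noise of one device. This is the sense in which the model is local. The maximization is global, so the selected value of the record depends on later settings. This future-input dependence is what allows Bell inequalities to be violated.
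\item The noise is read in the It\^o sense, so that the average of $Z$ equals its value at $\sigma=0$. This absence of bias is an assumption of the model, as is the factor $2$ in (\ref{Z}). No relation between $\kappa$ and $\sigma$ is needed.
\end{enumerate}

\section{Calculation}
\label{calc}

We first define (\ref{Z}) by the time-slicing that is standard for coherent states \cite{Klauder,Schulman}. Write $|\Phi^2\rangle=|\Phi\rangle\otimes|\Phi\rangle$. Then $Q=\langle\Phi^2|\hat Q|\Phi^2\rangle$, with
\[
\hat Q\,dt=A\,dt-\sum_jV_j\,dB_j .
\]
A device that is on contributes $\kappa(1-\sum_{j,f}\Pi_{jf}^{\otimes2})$ to $A$ and has $V_j=\sigma\,\Pi_{j0}^{\otimes2}$. These operators are bounded, piecewise constant in time, and symmetric in the two copies.

Take times $t_{\rm i}=t_0<\dots<t_N=t_{\rm e}$ that include the switching times, and put
\[
T_l=U(t_{l+1},t_l)^{\otimes2}\Big(1-\int_{t_l}^{t_{l+1}}\hat Q\,dt\Big).
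\]
Let $\mathcal H_d$ be increasing subspaces of dimension $d$ with dense union. Let $\mu_d$ be the uniform measure on the unit sphere of $\mathcal H_d$, with total mass $d(d+1)/2$. With $\Phi_0=\Pin$ and $\Phi_N=\Pe$ we define
\begin{equation}\label{def}
Z:=\lim_{{\rm mesh}\to0}\ \lim_{d\to\dim\mathcal H}\int\prod_{l=1}^{N-1}d\mu_d(\Phi_l)\prod_{l=0}^{N-1}\langle\Phi_{l+1}^2|T_l|\Phi_l^2\rangle .
\end{equation}
Expanding each factor to first order along a smooth path gives the exponent of (\ref{Z}).

By Schur's lemma, $\int d\mu_d\,|\Phi^2\rangle\langle\Phi^2|$ is the projector on the symmetric part of $\mathcal H_d\otimes\mathcal H_d$. It converges strongly to the projector on the symmetric part of $\mathcal H\otimes\mathcal H$, which the $T_l$ preserve. The inner limit is therefore $\langle\Pe^2|T_{N-1}\cdots T_0|\Pin^2\rangle$. In the interaction picture, this product is the Euler scheme for the linear It\^o equation
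\begin{equation}\label{SDE}
dM=-i(H\otimes1+1\otimes H)M\,dt-AM\,dt+\sum_jV_jM\,dB_j ,\qquad M(t_{\rm i})=|\Pin^2\rangle .
\end{equation}
In that picture the coefficients are uniformly bounded and piecewise strongly continuous, so there is a unique solution. By the It\^o isometry, the largest mean-square error $\epsilon(t)$ of the scheme up to time $t$ obeys $\epsilon(t)\le\delta+{\rm const}\int_{t_{\rm i}}^t\epsilon$. Here $\delta$ is the error from freezing the exact $AM$ and $V_jM$ on each slice, and it tends to zero by dominated convergence. Gronwall's inequality then shows that (\ref{def}) converges in mean square, to
\begin{equation}\label{ZM}
Z=\langle\Pe^2|M(t_{\rm e})\rangle .
\end{equation}

The maximization can now be done explicitly. A symmetric vector has a Takagi decomposition $M=\sum_a\lambda_a|e_a^2\rangle$, with orthonormal $e_a$ and $\lambda_1\ge\lambda_2\ge\dots\ge0$. Hence
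\[
|Z|\le\sum_a\lambda_a|\langle\Pe|e_a\rangle|^2\le\lambda_2+(\lambda_1-\lambda_2)|\langle\Pe|e_1\rangle|^2 ,
\]
with equality at $\Pe=e_1$. If $\lambda_1>\lambda_2$, the ray of $e_1$ is the only maximizer. Changing $M$ by a vector of norm $\eta$ changes $Z$ by at most $\eta$, so every new maximizer satisfies
\begin{equation}\label{stable}
|\langle\Pe|e_1\rangle|^2\ge1-\frac{2\eta}{\lambda_1-\lambda_2}.
\end{equation}
For $Q=0$ we have $Z=\langle\Pe|U(t_{\rm e},t_{\rm i})|\Pin\rangle^2$, which proves the first part of Result \ref{main}.

We turn to the devices. The terms (\ref{Q}) and (\ref{Hflag}) of one device commute with those of the others, and with the remaining evolution once the device is on. Since the noises are independent,
\begin{equation}\label{factor}
M(t_{\rm e})=\Big(\prod_{\rm devices}T\Big)|\Psi'^{\,2}\rangle .
\end{equation}
Here $\Psi'$ is the final state without these terms, and $T$ is the solution operator of (\ref{SDE}) for the terms of one device alone. To find the law of $T$ we may rescale time, so that $\kappa$ and $\sigma$ are fixed and $\tau\to\infty$. We claim that then, in probability,
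\begin{align}
\text{idle:}\qquad&T\longrightarrow\sum_j\Pi_{j1}^{\otimes2},\label{idle}\\
\text{driven:}\qquad&\frac{\kappa\sigma^2}{4g^2}\,T\,\big(|0\rangle\langle0|\big)^{\otimes2}\longrightarrow\sum_j\frac1{E_j}\big(P_j\otimes|1\rangle\langle0|\big)^{\otimes2},\label{driven}
\end{align}
where the $E_j$ are independent exponential variables of mean one.

The operator $T$ preserves the range of each $P_j\otimes P_{j'}$. For $j\neq j'$ it acts there as $e^{-\kappa\tau}$ times a unitary, which is negligible in both cases. For $j=j'$ it acts only on the two copies of the flag, and we drop the index $j$. An idle device leaves $|11\rangle$ unchanged, multiplies $|01\rangle$ and $|10\rangle$ by $e^{-\kappa\tau}$, and multiplies $|00\rangle$ by $x_0(\tau)$, where
\[
x_0(t)=\exp\big(\sigma B(t)-\sigma^2t/2\big).
\]
Since $x_0(t)\to0$ almost surely, (\ref{idle}) follows.

For a driven device, write the state of the two flags as $x|00\rangle+y(|01\rangle+|10\rangle)+z|11\rangle$, starting at $(x,y,z)=(1,0,0)$. Eq.\ (\ref{SDE}) becomes
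\begin{equation}\label{xyz}
dx=-2gy\,dt+\sigma x\,dB,\qquad\dot y=g(x-z)-\kappa y,\qquad\dot z=2gy .
\end{equation}
Variation of constants gives
\begin{equation}\label{voc}
x(t)=x_0(t)-2g\int_0^t\frac{x_0(t)}{x_0(u)}\,y(u)\,du,\qquad y(t)=g\int_0^te^{-\kappa(t-u)}\big(x(u)-z(u)\big)\,du .
\end{equation}
To control the first integral, put $a=\sigma^2/8$. With probability tending to one,
\begin{equation}\label{kernel}
\frac{x_0(t)}{x_0(u)}\le\tau^{3/2}e^{-a(t-u)}\qquad\text{for all }0\le u\le t\le\tau .
\end{equation}
Indeed, let $\beta(t)=\sigma B(t)-3\sigma^2t/8$, and let $k$ be the integer part of $u$. Then
\[
\beta(t)-\beta(u)\le\sup_{t'\ge k}\big(\beta(t')-\beta(k)\big)+\sup_{k\le u'\le k+1}\big(\beta(k)-\beta(u')\big).
\]
The first supremum is the maximum of a Brownian motion with negative drift, and is exponential with rate $3/4$. It exceeds $\frac75\ln\tau$ with probability $\tau^{-21/20}$. The second has Gaussian tails and exceeds $\frac1{10}\ln\tau$ with probability $o(1/\tau)$. Summing over the at most $\tau+1$ values of $k$ proves (\ref{kernel}).

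We now work on the event (\ref{kernel}). Put $c=\frac12\min(a,\kappa)$ and
\[
\omega(t)=e^{-ct}+g^{7/4},\qquad X=\sup_{t\ge0}e^{ct}x_0(t),\qquad Y=\sup_{t\le\tau}\frac{|y(t)|}{g\,\omega(t)} .
\]
Both $X$ and $Y$ are almost surely finite, and $X$ does not depend on $\tau$. Below, $C$ denotes constants that depend only on $\kappa$ and $\sigma$. The convolution of $\omega$ with $e^{-at}$ or $e^{-\kappa t}$ is at most $C\omega$. Since $g\tau=\pi/2$, we also have $\int_0^\tau\omega\le C$ for $g\le1$. The equations for $x$ and $z$ therefore give
\begin{equation}\label{bounds}
|x-x_0|\le CYg^{1/2}\omega,\qquad|z|\le CYg^2\le CYg^{1/4}\omega .
\end{equation}
Inserting this into the equation for $y$ yields $Y\le C(X+g^{1/4}Y)$. Hence $Y\le 2CX$ for small $g$. In particular $|x(\tau)|\le CXg^{9/4}$ and $|y(\tau)|\le CXg^{11/4}$, and both are $o(g^2)$. Integrating the last two equations of (\ref{xyz}) and using (\ref{bounds}), we find
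\begin{equation}\label{zfinal}
\frac{\kappa}{2g^2}\,z(\tau)=\int_0^\tau(x-z)\,dt-\frac{y(\tau)}{g}=\int_0^\infty x_0\,dt+O(Xg^{1/2}).
\end{equation}
The last integral is known. Dufresne's identity \cite{Dufresne} says that, for $\nu>0$, the integral $\int_0^\infty e^{2(B(t)-\nu t)}dt$ is distributed as $1/(2\gamma_\nu)$, where $\gamma_\nu$ is a gamma variable of shape $\nu$ and scale one. After the substitution $t'=\sigma^2t/4$ ours is the case $\nu=1$, whatever the value of $\sigma$. Thus $\int_0^\infty x_0\,dt=2/(\sigma^2E)$ with $E$ exponential of mean one. Different $j$ have independent noises, and (\ref{driven}) follows.

It remains to insert (\ref{idle}) and (\ref{driven}) into (\ref{factor}). In the matched set-up, $\Psi'$ has one branch for each pair $(h,n)$, and the record gives each the same factor $D^{-1/2}$. The source forces the two copies to have the same $n$ and supplies the weight $1/E_n$. Detector $s$ removes all terms except those with $h_s=n_s$ in both copies. Up to a positive constant, which does not affect the maximization,
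\begin{equation}\label{Mlimit}
M(t_{\rm e})\longrightarrow\sum_h\frac1{E_h}\big(|\psi_h\rangle\otimes|\chi_h\rangle\big)^{\otimes2}.
\end{equation}
This is a Takagi decomposition with coefficients $p_h/E_h$, and the largest of them is almost surely unique. By (\ref{stable}), the optimal ray converges to the branch with the smallest $E_h/p_h$. These ratios are independent exponentials with rates $p_h$, so branch $h$ is selected with probability
\begin{equation}\label{race}
\int_0^\infty p_he^{-p_ht}\prod_{h'\neq h}e^{-p_{h'}t}\,dt=p_h .
\end{equation}
This proves Result \ref{main}. Since the joint statistics are those of quantum mechanics, the choice of settings cannot be used to signal, either to a distant detector or to the past.

\section{Extensions}
\label{ext}

One may ask which ingredients of the model can be dispensed with. We consider in turn the size of the record, its matching to the outcomes, and the normalization of the paths.

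For the first question we allow any noise that leads to a limit of the form
\begin{equation}\label{general}
M=\sum_h\sum_{n=1}^Da_n\prod_{s=1}^mw_{s,h_s,n}\,\big(|\psi_h\rangle\otimes|\chi_n\rangle\big)^{\otimes2},
\end{equation}
with orthonormal $\chi_n$. Each detector thus contributes a weight that depends on its own outcome and on the record. The weights $a_n$ and $w_{s,k,n}$ are non-negative and may be correlated in any way, provided their law does not depend on $p$. The outcome maximizes $p_hW_h$, where $W_h=\max_na_n\prod_sw_{s,h_s,n}$. We assume that the vector $W$ is almost surely non-zero, and we allow any rule for ties.

\begin{result}\label{lower}
If (\ref{general}) gives Born's rule for all strictly positive $p$, then
\[
D\ge\frac{K}{1+\sum_s(K_s-1)} .
\]
\end{result}

Every such $p$ arises from local measurements on a suitable state. Two detectors without a record ($D=1$) therefore cannot reproduce quantum mechanics, even with correlated noise. For $m$ binary detectors the record needs at least $m-\log_2(m+1)$ bits, and the matched set-up uses $m$.

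To prove the bound, single out an outcome $h=0$. It can be selected only if $W_0>0$, and letting $p_0\to1$ shows that this holds almost surely. For $h\ne0$ put $R_h=W_h/W_0$ and $t_h=p_0/p_h$. Born's rule implies, for all $t_h>0$,
\[
\Pr(R_h<t_h\ \text{for all }h\neq0)\le\Big(1+\sum_{h\neq0}t_h^{-1}\Big)^{-1}\le\Pr(R_h\le t_h\ \text{for all }h\neq0).
\]
The middle expression is continuous, so it is the distribution function of $R$. By (\ref{race}) it is also that of $(E_0/E_h)_{h\neq0}$. Thus $R$ has a density. Multiplying $(1,R)$ by an independent exponential variable gives a vector with a density in $\mathbb R^K$ that lies in the cone of possible vectors $W$.

For each $n$, however, the array $a_n\prod_sw_{s,h_s,n}$ is described by $r=1+\sum_s(K_s-1)$ parameters, namely one scale and one normalized vector per detector. The cone is therefore a locally Lipschitz image of a subset of $\mathbb R^{Dr}$. It would have measure zero if $Dr<K$. This proves Result \ref{lower}.

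The record need not be matched to the outcomes if it is large. In the \emph{generic set-up}, $D\ge2$ is arbitrary and the source is not a device. Each detector holds a copy of $n$ and runs as a driven device with register $(h_s,n)$. Nothing compares $h_s$ with $n$. By (\ref{driven}), the macroscopic limit is (\ref{general}) with $a_n=1$ and independent weights $w_{s,k,n}=1/E_{s,k,n}$. By (\ref{stable}), the optimal state is again a single branch. Let $P(h)$ be the probability of its outcome, and let $S=\ln D$ be the entropy of the record.

\begin{result}\label{generic}
In the generic set-up, for every experiment (\ref{branches}),
\begin{equation}\label{TV}
\frac12\sum_h|P(h)-p_h|\le\frac{3(m^2-1)(1+\ln K)}{S}.
\end{equation}
For a fixed experiment and $p_h>0$, as $S\to\infty$,
\begin{equation}\label{corr}
P(h)=p_h\left[1+\frac{m-1}{S}\Big(I_h-\sum_{h'}p_{h'}I_{h'}\Big)\right]+o(1/S),\qquad I_h=\ln\frac{\prod_sp(h_s|h_{-s})}{p_h}.
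\end{equation}
Here $p(h_s|h_{-s})$ is the Born probability of $h_s$ given all the other outcomes.
\end{result}

For $m=1$ the race (\ref{race}), run over the pairs $(h,n)$, gives $P=p$. Let therefore $m\ge2$. Outcomes with $p_h=0$ are never selected and are omitted below. The variables $G=-\ln E$ have the Gumbel distribution function $\exp(-e^{-u})$. Their mean is Euler's constant $\gamma$, and $\EE\,e^{-\theta G}=\Gamma(1+\theta)$ for $\theta>-1$. For independent copies, $\max_k(\ln q_k+G_k)$ is distributed as $G+\ln\sum_kq_k$.

Fix $n$ and suppress it. The score of $h$ is $\ln p_h+\sum_sG_{s,h_s}$. The probability density for $h$ to have the top score, with value $L$, is $p_he^{-L}\Omega_h(L)$, where
\begin{align}
\Omega_h(L)&=\EE\,{\rm Vol}\Big\{u\in\mathbb R^m:\ \sum_su_s=L-\ln p_h,\ \ \sum_{s\in J}u_s\ge F_J\ \text{for all }J\neq\emptyset\Big\},\label{Omega}\\
F_J&=\max_{h'}\Big(\ln\frac{p_{h'}}{p_h}+\sum_{s\in J}G_{s,h'_s}\Big).\nonumber
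\end{align}
The volume is $du_1\cdots du_{m-1}$, and $J$ runs over sets of detectors. The maximum is over all $h'$ that agree with $h$ outside $J$, including $h$ itself.

To see this, integrate over the values $u_s$ of $G_{s,h_s}$, whose densities are $e^{-u_s}\exp(-e^{-u_s})$. The factors $e^{-u_s}$ multiply to $p_he^{-L}$. Each factor $\exp(-e^{-u_s})$ is the probability that a fresh Gumbel variable, for which we reuse the name $G_{s,h_s}$, lies below $u_s$. These $m$ conditions, together with the conditions that $h$ beats every other $h'$, are equivalent to the inequalities in (\ref{Omega}).

The $D$ values of $n$ give independent copies of this problem. If $L_*$ is the top score among all of them, then
\begin{equation}\label{mix}
P(h)=\EE\,\pi_h(L_*),\qquad\pi_h(L)=\frac{p_h\Omega_h(L)}{\sum_{h'}p_{h'}\Omega_{h'}(L)} .
\end{equation}

We first estimate $L_*$. Choose an $h$ with $p_h\ge1/K$, and the $n$ that maximizes $G_{1,h_1,n}$. The score of this pair is at least $S-\ln K$ plus a sum of $m$ independent Gumbel variables. Hence $\EE\,e^{-L_*}\le Ke^{-S}$. On the other hand, summing over all pairs gives $\EE\,e^{\alpha L_*}\le Ke^S\,\Gamma(1-\alpha)^m$ for $0<\alpha<1$. Markov's inequality now shows that
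\begin{equation}\label{Lstar}
\Pr(L_*<S/2)\le Ke^{-S/2},\qquad L_*/S\to1\ \text{in probability as }S\to\infty .
\end{equation}

Next take $L\ge m-1$, and put $\theta=(m-1)/L$ and $v_h=(m-1)!\,\Omega_h/L^{m-1}$. The set in (\ref{Omega}) is contained in the simplex $u_s\ge G_{s,h_s}$. Since $\Gamma\le1$ on $[1,2]$,
\[
v_h\le\EE\Big(1-\frac{\ln p_h+\sum_sG_{s,h_s}}{L}\Big)_+^{m-1}\le p_h^{-\theta}\,\Gamma(1+\theta)^m\le p_h^{-\theta}.
\]
By concavity, $\sum_hp_hv_h\le K^\theta$. The set also contains the simplex $u_s\ge\max_kG_{s,k}-\ln p_h$. Bernoulli's inequality then gives
\[
v_h\ge1-\theta\big[(m-1)\ln(1/p_h)+m\gamma+\ln K\big].
\]
Together these imply $\pi_h\ge p_h\big(1-\theta[(m-1)\ln(1/p_h)+m\gamma+2\ln K]\big)$. The entropy of $p$ is at most $\ln K$, so
\[
\frac12\sum_h|\pi_h(L)-p_h|=\sum_h\big(p_h-\pi_h(L)\big)_+\le\frac bL,\qquad b:=(m^2-1)(1+\ln K).
\]
If $S<3b$, then (\ref{TV}) is trivial. Otherwise $S/2\ge m-1$, and by (\ref{mix}) and (\ref{Lstar}) its left side is at most $2b/S+Ke^{-S/2}$. In this case $\ln K\le S/9$, so $Ke^{-S/2}\le e^{-S/3}\le b/S$. This proves (\ref{TV}).

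For (\ref{corr}), keep at first only the conditions with $|J|=1$. They define a simplex of volume $\ell_+^{m-1}/(m-1)!$, where $\ell=L-\ln p_h-\sum_sF_{\{s\}}$. Each $F_{\{s\}}$ is distributed as $G-\ln p(h_s|h_{-s})$, so $\EE\,\ell=L+I_h-m\gamma$. A condition with $2\le|J|\le m-1$ removes a volume of at most
\[
\Big|F_J-\sum_{s\in J}F_{\{s\}}\Big|^{|J|}\,\ell_+^{\,m-1-|J|}.
\]
All $F_J$ have exponential tails, so this has expectation $O(L^{m-3})$. The condition with $|J|=m$ does not involve $u$. It fails with a probability exponentially small in $L$, and is negligible by the Cauchy--Schwarz inequality. Therefore
\[
v_h=1+\frac{(m-1)(I_h-m\gamma)}{L}+O(L^{-2}).
\]
Insert this into (\ref{mix}). The event $L_*<S/2$ contributes $o(1/S)$. On its complement $S/L_*$ is bounded and tends to one in probability. This gives (\ref{corr}) and completes the proof of Result \ref{generic}.

For two detectors, $I_h$ is the pointwise mutual information of the outcomes. For example, measuring both qubits of $\sqrt q\,|00\rangle+\sqrt{1-q}\,|11\rangle$ in this basis gives
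\[
P(0,0)=q+\frac{q(1-q)}{S}\ln\frac{1-q}{q}+o(1/S).
\]
The order $1/S$ in (\ref{TV}) thus cannot be improved. A single detector would give exactly $q$, so the generic set-up permits signalling at order $1/S$.

Our last question is whether we could have kept the integral of \cite{DH}, which has no factor $2$ and runs over vectors of any norm. Take $H=0$, any finite set of orthogonal pointer projectors $\Pi_c$ that sum to one, and the noise-free penalty $Q=\kappa(\|\Phi\|^4-\sum_c\langle\Phi|\Pi_c|\Phi\rangle^2)$.

\begin{result}
With this $Q$ in the path integral of \cite{DH}, every optimal unit vector satisfies $\|\Pi_c\Pe\|^2\ge e^{-2}\|\Pi_c\Pin\|^2$ for all $c$, however large $\kappa\tau$ is.
\end{result}

That integral is a coherent-state propagator, in which $Q$ becomes the normal-ordered operator $\kappa\sum_{c\neq c'}N_cN_{c'}$. Here $N_c$ counts the quanta in the range of $\Pi_c$. Hence $Z=e^{-1}f(z)$, with
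\[
f(z)=\sum_{n_1,n_2,\ldots\ge0}e^{-\kappa\tau\sum_{c\neq c'}n_cn_{c'}}\prod_c\frac{z_c^{n_c}}{n_c!},\qquad z_c=\langle\Pe|\Pi_c|\Pin\rangle .
\]
Put $x_c=\|\Pi_c\Pe\|$ and $y_c=\|\Pi_c\Pin\|$. The coefficients of $f$ are positive, so at an optimum $x$ maximizes $f$, evaluated at $z_c=x_cy_c$, over the real unit sphere. The Lagrange condition is $\lambda x_c=y_c\,\partial_cf$. Comparing coefficients gives $1\le\partial_cf\le\exp(\sum_cx_cy_c)\le e$. Thus $0<\lambda\le e$ and $x_c\ge y_c/e$, as claimed. The obstruction is the term linear in $z$, on which the penalty has no effect. The integral (\ref{Z}) keeps only the quadratic term.

The model has limitations. The pointer projectors and switching times are inputs, the treatment is non-relativistic, and one maximization has to cover the whole experiment, including the source. Born's rule is a property of the set-ups described here, and Result \ref{lower} shows that it fails for others. Finally, the paths are entangled states with complex weights, so this is not a theory of spacetime-local beables in the sense of \cite{Argaman}.

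\section{Conclusion}

A single maximization over the final state can yield the Schr\"odinger evolution, the collapse of the wave-function, and Born's rule for any finite set of measurements. It suffices to give each device its own quantumness term with unbiased white noise, provided the detectors share a record. A matched record of nearly minimal size makes the agreement with quantum mechanics exact in the macroscopic limit. An unstructured record of entropy $S$ leaves deviations of order $1/S$.

\end{document}
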